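\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Capa}{\operatorname{Cap}}

\begin{document}
\title{A wave equation with quadratic source term and distributional Cauchy data: the endpoint case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the distributions $f,g$ in $\R^3$ for which the problem
\[
\partial_t^2u-\Delta u=u^2,\qquad u(0)=f,\quad \partial_tu(0)=g
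\]
has a weak solution in a neighbourhood of a given point of $\{t=0\}$. The problem is known to be well posed in $H^s\times H^{s-1}$ for $s>0$ and ill posed for $s=0$. We prove that a solution exists if and only if the square of the free wave is dominated by the Riesz capacity of $\dot H^{3/2}(\R^4)$, and we compute the radius of existence up to absolute constants. No sign condition is imposed. We also show that solutions are unique in $L^2_{loc}$, and that half a logarithmic derivative above $L^2\times H^{-1}$ is the exact threshold for solvability. When $f=0$ and $g$ is a nonnegative measure, the criterion is the local finiteness of the Newtonian energy of $g$.
\end{abstract}

\section{Introduction and main results}
Let $f,g$ be real distributions in $\R^3$ and $\Box=\partial_t^2-\Delta$. This article deals with the local solvability of
\begin{equation}\label{P}
\Box u=u^2,\qquad u(0,\cdot)=f,\quad \partial_tu(0,\cdot)=g .
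\end{equation}
We write $z=(t,x)$ for the points of $\R^4$, $B_r(x_0)$ for the balls of $\R^3$, and
\[
Q_r(z_0)=(t_0-r,t_0+r)\times B_r(x_0),\qquad D_r(x_0)=\{|t|+|x-x_0|<r\},\qquad D_r^+(x_0)=D_r(x_0)\cap\{t\ge0\}.
\]
The centre is omitted when it is the origin. A \emph{solution} in $D_R(x_0)$ is a function $u\in L^2_{loc}(D_R(x_0))$ which satisfies the equation and takes the data in the sense of distributions. Equivalently,
\begin{equation}\label{int}
u=u_0+\G[u^2],\qquad \G[F]=\G_+[F\one_{t>0}]+\G_-[F\one_{t<0}].
\end{equation}
Here $u_0$ is the free wave with data $(f,g)$, the retarded potential is
\[
\G_+[F](t,x)=\frac1{4\pi}\int_{-\infty}^t(t-s)\int_{S^2}F(s,x+(t-s)\omega)\,d\omega\,ds,
\]
and $\G_-$ is its time reversal. Solutions in $D_R^+(x_0)$ are defined in the same way, with $u$ square integrable on the compact subsets of $D_R^+(x_0)$.\smallskip

Our aim is to find a condition on $(f,g)$ which is both necessary and sufficient for existence, and to estimate the size of the region of existence.\smallskip

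John \cite{Jo} proved that nontrivial smooth compactly supported data lead to blow-up in \eqref{P}. The lifespan for data of size $\varepsilon$ is of order $\varepsilon^{-2}$, see \cite{Jo,Li90}. Problem \eqref{P} is locally well posed in $H^s\times H^{s-1}$ for every $s>0$, see \cite{Li93,Ka,LS}, and Lindblad \cite{Li93} constructed a counterexample to local existence for $s=0$. This endpoint is exceptional: its analogue in higher dimensions is well posed, by Keel and Tao \cite{KT}; see the summary in \cite[Section 1]{Ta}. These results leave open the question of which data have a solution. To our knowledge no necessary and sufficient condition was known.\smallskip

For elliptic and parabolic equations with a source term and nonnegative data, the corresponding question was answered by Baras and Pierre \cite{BP}, Adams and Pierre \cite{AP}, Maz'ya and Verbitsky \cite{MV} and Kalton and Verbitsky \cite{KV}, in terms of capacities and weighted norm inequalities. Recently Diebou and Phuc \cite{DP} showed that a capacitary bound on the free evolution gives global solutions of the semilinear heat equation, and that such a bound is necessary for nonnegative solutions. These works use the maximum principle and a kernel which is singular at one point. The wave kernel is carried by a cone, and $u_0$ may change sign.\smallskip

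We now fix some notation. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ stand for inequalities with absolute constants. The energy of a nonnegative measure or density $\mu$ in $\R^4$, and the capacity of a compact set $K\subset\R^4$, are
\[
\I(\mu)=\iint\frac{d\mu(z)\,d\mu(z')}{|z-z'|},\qquad \Capa(K)=\sup\Big\{\frac{\mu(K)^2}{\I(\mu)}:\ \mu\ne0,\ \operatorname{supp}\mu\subset K\Big\}.
\]
Up to a constant factor, this is the Riesz capacity $\Capa_{I_{3/2},2}$. For a bounded open set $O\subset\R^4$ we put
\[
\|v\|_{Y(O)}=\sup\big\{\I(|v|k\one_O)^{1/2}:\ k\ge0,\ \|k\|_{L^2}\le1\big\},
\]
with the value $\infty$ if $v$ is a distribution which is not a function in $O$. This is a constant times the norm of the multiplication by $v$ from $\dot H^{3/2}(\R^4)$ to $L^2(O)$. The capacitary characterization of trace inequalities \cite[Theorems 2.5.1 and 7.2.1]{AH} states that
\begin{equation}\label{cap}
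\|v\|_{Y(O)}^2\asymp\sup_{K\subset O}\frac1{\Capa(K)}\int_Kv^2\,dz .
\end{equation}
The norm is monotone in $|v|$, lower semicontinuous under a.e.\ convergence, and satisfies
\begin{equation}\label{scal}
\|v\|_{L^2(O)}^2\le\operatorname{diam}(O)\,\|v\|_{Y(O)}^2,\qquad \|r^2v(z_0+r\,\cdot)\|_{Y(O)}=r^{1/2}\|v\|_{Y(z_0+rO)} .
\end{equation}
In particular $Y(O)$ is a Banach space. Our second criterion involves only tubes around light rays.

\begin{definition}
A \emph{ray} is a map $\gamma(t)=y+t\omega$ with $y\in\R^3$, $\omega\in S^2$. Let $\delta_j=2^{-2^j}$ for $j\geq0$. A sequence $\nu=(\nu_j)_{j\ge0}$ of finitely supported nonnegative measures on the set of rays is \emph{admissible} if only finitely many of them are nonzero and their masses satisfy $\sum_j2^{-j}|\nu_j|\le1$. We set
\[
\Phi_\nu(t,x)=1+\sum_{j\ge0}\nu_j\big(\{\gamma:|x-\gamma(t)|<\delta_j\}\big)^{1/2},\qquad \|v\|_{R(O)}=\sup_{\nu\ \mathrm{admissible}}\|\Phi_\nu v\|_{L^2(O)} .
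\]
\end{definition}

Our first theorem describes the data for which \eqref{P} is locally solvable.

\begin{theorem}\label{T1}
Let $f,g\in\mathcal D'(\R^3)$ and $x_0\in\R^3$. The three assertions below are equivalent.
\begin{description}
\item[1.] There are a neighbourhood $O$ of $(0,x_0)$ and $C>0$ such that $u_0\in L^2(O)$ and
\[
\int_Ku_0^2\,dz\le C\Capa(K)\qquad\text{for every compact set }K\subset O.
\]
\item[2.] There is a neighbourhood $O$ of $(0,x_0)$ such that $u_0\in L^2(O)$ and $\|u_0\|_{R(O)}<\infty$.
\item[3.] Problem \eqref{P} has a solution in $D_R(x_0)$ for some $R>0$.
\end{description}
Furthermore, the supremum $R^*(x_0)$ of the radii $R$ in {\bf 3} satisfies
\begin{equation}\label{life}
R^*(x_0)\asymp\sup\big\{r>0:\ r\|u_0\|^2_{Y(D_r(x_0))}\le1\big\}.
\end{equation}
\end{theorem}

Thus the data which have a local solution form a vector space. Taking for $\nu$ a single point mass in {\bf 2}, we see that the integral of $u_0^2$ over a tube of small radius $\delta$ around a ray must be $O(1/\log(1/\delta))$.\smallskip

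The necessity of these conditions comes from a universal estimate, which also gives uniqueness in the largest class where $u^2$ is locally integrable.

\begin{theorem}\label{T2}
If $u\in L^2_{loc}(Q_{10r}(z_0))$ and $\Box u\ge u^2$ in the sense of distributions, then
\begin{equation}\label{univ}
\|u\|_{Y(Q_r(z_0))}\lesssim r^{-1/2}.
\end{equation}
Problem \eqref{P} has at most one solution in $D_R(x_0)$. If assertion {\bf 1} of Theorem \ref{T1} holds at every point of $B_R(x_0)$, it also has at most one solution in $D_R^+(x_0)$.
\end{theorem}

As a consequence of Theorem \ref{T1} we locate the threshold between the positive results and the counterexample of \cite{Li93}. For $\alpha\ge0$ let $\mathcal H^\alpha$ be the Hilbert space with norm
\[
\|(f,g)\|_{\mathcal H^\alpha}^2=\int_{\R^3}\log^{2\alpha}(e+|\xi|)\Big(|\hat f|^2+\frac{|\hat g|^2}{1+|\xi|^2}\Big)d\xi .
\]

\begin{theorem}\label{T3}
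If $(f,g)\in\mathcal H^{1/2}$, then $R^*(x_0)\gtrsim\min\{1,\|(f,g)\|^{-2}_{\mathcal H^{1/2}}\}$ for every $x_0$. If $0\le\alpha<\frac12$, then for all $(f,g)$ outside a meagre subset of $\mathcal H^\alpha$, problem \eqref{P} has no solution in any $D_R(x_0)$.
\end{theorem}

\begin{remark}
Theorem \ref{T1} concerns solutions on both sides of $\{t=0\}$. This is needed in \eqref{life}: the function $6(t+\varepsilon)^{-2}$ is a solution for all $t>0$, while $R^*=\varepsilon$. If $g=0$, a forward solution extends evenly in time, so the theorem also characterizes forward solvability. The same is true if $f=0$ and $g\ge0$, where the criterion becomes explicit (Theorem \ref{T4}). We do not characterize forward solvability for general data, and we do not treat other powers or dimensions.
\end{remark}

The main step is to show that the norms $Y$ and $R$ are locally equivalent on the functions with $\Box u\ge0$. We then bound $\G_+[u^2]$ from above and from below by the square of the norm of $u$. The use of such two-sided bounds for the first Picard iterate goes back to \cite{MV,KV}. The idea of controlling an oscillatory operator by a maximal function of the weight is due to Stein \cite{St}. We localize $L^2$ estimates by the sharp Huygens principle, as is done in \cite{KSS}, and we split time according to quadratic variation, as in \cite{KoT}.

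\section{Weighted inequalities along light rays}
In this section $\Q=Q_{50}$ and $\Lambda=\sqrt{-\Delta}$. For a fixed $\kappa\ge1$,
\begin{equation}\label{dyad}
\I(\mu)\asymp\sum_P\frac{\mu(\kappa P)^2}{\ell(P)},
\end{equation}
where $P$ runs over a dyadic grid of $\R^4$, $\ell(P)$ is the side of $P$ and $\kappa P$ is its concentric dilate. Indeed $\sum_P\ell(P)^{-1}\one_{\kappa P}(z)\one_{\kappa P}(z')\lesssim|z-z'|^{-1}\lesssim\sum_P\ell(P)^{-1}\one_P(z)\one_{3P}(z')$.

We give the set of rays the distance $d(\gamma,\gamma')=\sup_{|t|\le50}|\gamma(t)-\gamma'(t)|$, which is equivalent to $|y-y'|+|\omega-\omega'|$. For an admissible $\nu$ let
\[
\psi_j(\gamma)=\nu_j\big(\{\gamma':d(\gamma,\gamma')<\delta_j\}\big)^{1/2},\qquad \Psi_\nu(t,x)=1+\sup_{\gamma(t)=x}\sum_j\psi_j(\gamma),
\]
and $\|v\|_{S(O)}=\sup_\nu\|\Psi_\nu v\|_{L^2(O)}$. Clearly $\Psi_\nu\le\Phi_\nu$ in $\Q$.

\begin{remark}\label{enl}
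Fix $C_1\ge1$ and $0<\epsilon\le1$. If the radii $\delta_j$ are replaced by $C_1\delta_j^\epsilon$ in $\Phi_\nu$ or in $\Psi_\nu$, the new function is bounded by $C\Phi_{\nu'}$, respectively $C\Psi_{\nu'}$, with $\nu'$ admissible and $C=C(C_1,\epsilon)$. To see this, choose $k$ with $C_1\delta_{j+k}^\epsilon\le\delta_j$ for all $j$, take $\nu'_j=2^{-k}\nu_{j+k}$, and use $|\nu_j|\le2^j$ for $j<k$.
\end{remark}

\begin{lemma}\label{RY}
If $O\subset\Q$, then $\|v\|_{R(O)}\lesssim\|v\|_{Y(O)}$.
\end{lemma}
\begin{proof}
Let $\mu\ge0$ be carried by $O$ and let $\varphi_j$ be the $j$-th term of the sum in $\Phi_\nu$. Let $j\ge1$ and $\ell=2^{-n}$ with $2^{j-1}<n\le2^j$. A tube of radius $\delta_j\le\ell$ meets $O(1/\ell)$ dyadic cubes of side $\ell$ which meet $\Q$. Hence $\sum_P\sup_P\varphi_j^2\lesssim|\nu_j|/\ell$, the sum being over these cubes, and
\[
\Big(\int\varphi_j\,d\mu\Big)^2\lesssim|\nu_j|\sum_{\ell(P)=\ell}\frac{\mu(P)^2}{\ell}.
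\]
We average over the $2^{j-1}$ values of $n$, and then sum in $j$ by the Cauchy--Schwarz inequality. With \eqref{dyad} and $\mu(\Q)^2\lesssim\I(\mu)$ this gives $\int\Phi_\nu\,d\mu\lesssim\I(\mu)^{1/2}$. For $d\mu=\Phi_\nu v^2\one_O\,dz$ we get $\|\Phi_\nu v\|_{L^2(O)}^2\lesssim\|v\|_{Y(O)}\|\Phi_\nu v\|_{L^2(O)}$. The left-hand side is finite when $v\in Y(O)$, since $\Phi_\nu$ is bounded.
\end{proof}

A \emph{weight} is a bounded Borel function $\phi\ge0$ in $\R^4$ which is lower semicontinuous in $x$ for each $t$. For $a=(s,y)\in\Q$ we define
\[
\phi^t(a)=\sup_{\omega\in S^2}\phi(t,y+(t-s)\omega),\qquad \N\phi(a)=\Big(\int_{-50}^{50}\phi^t(a)^2\,dt\Big)^{1/2}.
\]
The supremum may be taken over a countable dense set of directions, so these functions are Borel.

\begin{lemma}\label{cone}
{\rm (i)} Let $a=(s,y)\in\Q$, let $\gamma$ be a ray with $\gamma(s)\neq y$, and let $0<\rho\lesssim1$. The set of $|t|<50$ for which the sphere $\{x:|x-y|=|t-s|\}$ meets $B_\rho(\gamma(t))$ has measure $\lesssim\rho\,|\gamma(s)-y|^{-2}$.

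{\rm (ii)} For each admissible $\nu$ there is an admissible $\nu'$ such that $\N\Phi_\nu\lesssim\Psi_{\nu'}\le\Phi_{\nu'}$ in $\Q$.
\end{lemma}
\begin{proof}
(i) Put $p=\gamma(s)-y$ and $\tau=t-s$, and let $\omega$ be the direction of $\gamma$. For $t$ in the set we have $\big||p+\tau\omega|-|\tau|\big|<\rho$, hence $\big||p|^2+2\tau\,p\cdot\omega\big|\le C\rho$. If $|p|^2\le2C\rho$ the assertion is trivial. Otherwise, if the set is not empty, then $|p\cdot\omega|\gtrsim|p|^2$, and $\tau$ lies in an interval of length $\lesssim\rho|p|^{-2}$.

(ii) Fix $a=(s,y)$. If $|\gamma'(s)-y|\ge\delta_j^{1/4}$, let $X_j(\gamma')$ be the set in (i) for $\gamma'$ and $\rho=\delta_j$. Otherwise let $X_j(\gamma')=\{t:|t-s|<\delta_j^{1/8}\}$. In both cases $|X_j(\gamma')|\lesssim\delta_j^{1/8}$.

Suppose that $t\notin X_j(\gamma')$, and that a ray $\gamma$ through $a$ satisfies $|\gamma(t)-\gamma'(t)|<\delta_j$. Then we are in the second case. The affine map $\gamma-\gamma'$ has size at most $\delta_j^{1/4}$ at two times which are at least $\delta_j^{1/8}$ apart, so $d(\gamma,\gamma')\lesssim\delta_j^{1/8}$. By Remark \ref{enl},
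\[
\Phi_\nu^t(a)\le C\Psi_{\nu'}(a)+\sum_j\nu_j\big(\{\gamma':t\in X_j(\gamma')\}\big)^{1/2}.
\]
The $j$-th term has norm $\lesssim(2^j\delta_j^{1/8})^{1/2}$ in $L^2(dt)$, and these numbers are summable.
\end{proof}

The kernel of $\Lambda^{-2}\cos(t\Lambda)$ is $(4\pi|x|)^{-1}\one_{|t|<|x|}$. Therefore, for real $F\in C_c^\infty(\R^4)$ and any interval $J$,
\begin{equation}\label{K}
\Big\|\int_Je^{-is\Lambda}\Lambda^{-1}F(s)\,ds\Big\|_{L^2(\R^3)}^2=\frac1{4\pi}\iint_{\substack{s,s'\in J\\|s-s'|<|y-y'|}}\frac{F(s,y)F(s',y')}{|y-y'|}\,ds\,dy\,ds'dy' .
\end{equation}

\begin{lemma}\label{huy}
Let $\phi$ be a weight.

{\rm (i)} Let $|t|,|s|<50$, $\tau=t-s$, and let $U$ be one of the operators $\cos(\tau\Lambda)$, $\Lambda^{-1}\sin(\tau\Lambda)$, $\partial_{x_k}\Lambda^{-1}\sin(\tau\Lambda)$. If $h\in L^2(B_{50})$, then $\|\phi(t,\cdot)Uh\|_{L^2}\lesssim\|\phi^t(s,\cdot)h\|_{L^2}$.

{\rm (ii)} If $F\in L^1(Q_1)$ and $F\ge0$, then $\|\phi\,\G_+[F]\|_{L^2(\Q)}^2\lesssim\I(F\,\N\phi)$.
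\end{lemma}
\begin{proof}
(i) The operator $U$ is bounded in $L^2$, and its kernel is supported in $\{|x-y|=|\tau|\}$. On the open set $\{\phi(t,\cdot)>\lambda\}$ the function $Uh$ therefore depends only on the restriction of $h$ to the open set $\{\phi^t(s,\cdot)>\lambda\}$. Thus
\[
\int_{\{\phi(t,\cdot)>\lambda\}}|Uh|^2\lesssim\int_{\{\phi^t(s,\cdot)>\lambda\}}|h|^2,
\]
and we integrate against $2\lambda\,d\lambda$.

(ii) By \eqref{K} and regularization, $\|\G_+[F](t)\|_{L^2}^2\lesssim\I(F)$ for every $t$ and every compactly supported $0\le F\in L^1$. The argument of (i) gives
\[
\|\phi(t)\G_+[F](t)\|_{L^2}^2\lesssim\int_0^\infty2\lambda\,\I(F\one_{\{\phi^t>\lambda\}})\,d\lambda\le\iint\frac{\phi^t(a)\phi^t(b)}{|a-b|}F(a)F(b)\,da\,db .
\]
It remains to integrate in $t$ and to apply the Cauchy--Schwarz inequality.
\end{proof}

Let $l\in\{2,3,4\}$, and fix $\chi\in C_c^\infty(Q_{l+1})$ with $0\le\chi\le1$ and $\chi=1$ in $Q_l$. If $u\in C^\infty(Q_{l+1})$ and $\Box u=F$, then
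\[
\Box(\chi u)=\chi F+2\partial_t(u\,\partial_t\chi)-2\operatorname{div}(u\nabla\chi)-u\Box\chi .
\]
Hence $\chi u=w+v$, where $w=\G_+[\chi F]$ and
\begin{equation}\label{v}
v(t)=\int_{-\infty}^t\Big(2\cos((t-s)\Lambda)(u\,\partial_t\chi)-\frac{\sin((t-s)\Lambda)}{\Lambda}\big(2\operatorname{div}(u\nabla\chi)+u\Box\chi\big)\Big)ds .
\end{equation}

\begin{proposition}\label{prop}
Assume that $u\in C^\infty(Q_{l+1})$ and $\Box u\ge0$. Then
\begin{description}
\item[a.] $\|w\|_{R(\Q)}\lesssim\|u\|_{R(Q_{l+1})}$;
\item[b.] $\|\phi u\|_{L^2(Q_l)}\lesssim\|u\|_{R(Q_{l+1})}$ for every weight $\phi$ such that $\N\phi\le\Phi_\nu$ in $\Q$ for some admissible $\nu$;
\item[c.] $\|u\|_{R(Q_l)}\lesssim\|u\|_{S(Q_{l+1})}$.
\end{description}
\end{proposition}
\begin{proof}
Apply Lemma \ref{huy}(i) in \eqref{v}, then the Cauchy--Schwarz inequality in $s$, and integrate in $t$. For every weight $\phi$ we obtain
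\begin{equation}\label{pv}
\|\phi v\|_{L^2(\Q)}\lesssim\|u\,\N\phi\|_{L^2(Q_{l+1})}.
\end{equation}
Since $w=\chi u-v$, assertion {\bf a} follows from Lemma \ref{cone}(ii).

Next fix $|t|<l$ and put $V=\G_+[\chi F\one_{s<t}]$. Then $V(t)=w(t)$ and $\Box V=0$ after time $t$. Also $0\le V\le w$, because $F\ge0$. Let $\zeta(s)$ be smooth, equal to $1$ for $s\le l+1$ and to $0$ for $s\ge l+2$. Duhamel's formula for $\zeta V$, backward in time, reads
\[
w(t)=-\int_{l+1}^{l+2}\Big(2\zeta'(s)\cos((s-t)\Lambda)+\zeta''(s)\frac{\sin((s-t)\Lambda)}{\Lambda}\Big)V(s)\,ds .
\]
For these $s$ we have $0\le V(s)\le w(s)=-v(s)$, with support in $B_{16}$. Lemma \ref{huy}(i) gives $\|\phi(t)w(t)\|_{L^2}^2\lesssim\int_\Q(\phi^t)^2v^2$, so that $\|\phi w\|_{L^2(Q_l)}\lesssim\|v\,\N\phi\|_{L^2(\Q)}$. If $\N\phi\le\Phi_\nu$, we use \eqref{pv} for $\phi$ and for $\Phi_\nu$, and find
\[
\|\phi u\|_{L^2(Q_l)}\lesssim\|(\N\phi+\N\Phi_\nu)u\|_{L^2(Q_{l+1})}.
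\]
Now {\bf b} follows from Lemma \ref{cone}(ii). For {\bf c} we take $\phi=\Phi_{\nu}$ with $\nu$ arbitrary and use the same lemma twice.
\end{proof}

The next lemma says that, outside a small set of times, concentration takes place along a few rays.

\begin{lemma}\label{heavy}
Let $u\in C^\infty(Q_3)$ satisfy $\Box u\ge0$ and $\|u\|_{L^2(Q_3)}\le1$. Then $\|u(t)\|_{L^2(B_2)}\lesssim1$ for $|t|<2$. For every $0<\delta\le\frac12$ there are a Borel set $X\subset\R$ and a finite set $\Gamma$ of rays such that $|X|\lesssim\delta^{1/50}$, $\#\Gamma\lesssim\delta^{-3/50}$, and
\[
(t,x)\in Q_1,\quad t\notin X,\quad\int_{B_\delta(x)}u(t)^2>\delta^{1/50}\quad\Longrightarrow\quad\min_{\gamma\in\Gamma}|x-\gamma(t)|\lesssim\delta^{1/4}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: approximation by free waves.} Take $l=2$ above. Then $\chi u(t)=\operatorname{Im}(e^{it\Lambda}Z(t))$, where $Z=Z_1+Z_2$,
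\[
Z_1(t)=\int_{-\infty}^te^{-is\Lambda}\Lambda^{-1}(\chi F)(s)\,ds,\qquad Z_2(t)=\int_{-\infty}^te^{-is\Lambda}h(s)\,ds,
\]
and $h=2iu\,\partial_t\chi-\Lambda^{-1}(2\operatorname{div}(u\nabla\chi)+u\Box\chi)$. We have $\|h\|_{L^2(\R^4)}\lesssim1$, since $\Lambda^{-1}$ maps $L^2(B_3)$ into $L^2(\R^3)$. For $t>3$, $Z$ is constant and $\chi u=0$, so $Z=0$ there. Hence $\|Z_1(3)\|_{L^2}=\|Z_2(3)\|_{L^2}\lesssim1$.

By \eqref{K} and $F\ge0$, the continuous function $\|Z_1(t')-Z_1(t)\|_{L^2}^2+|t'-t|$ of the interval $[t,t']\subset[-3,3]$ is superadditive. It is therefore monotone and $\lesssim1$, and it dominates $\|Z(t')-Z(t)\|_{L^2}^2$ up to a constant. This gives $\sup_t\|Z(t)\|_{L^2}\lesssim1$, which is the first assertion. With $\eta=\frac12\delta^{1/100}$, it also allows us to split $(-1,1)$ into $O(\eta^{-2})$ intervals $J$, on each of which
\[
\|\chi u(t)-v_J(t)\|_{L^2}\le\eta,\qquad v_J(t)=\operatorname{Im}(e^{it\Lambda}Z_J),\qquad\|Z_J\|_{L^2}\lesssim1 .
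\]

\emph{Step 2: orthogonality.} Fix $J$. Call $(t,x)\in Q_1$ \emph{heavy} if $t\in J$ and $\|u(t)\|_{L^2(B_\delta(x))}>2\eta$. Call two points \emph{related} if $\big||x-x'|-|t-t'|\big|\le2\delta$.

Let $(t_i,x_i)$ be pairwise unrelated heavy points. Choose real unit vectors $h_i\in L^2(B_\delta(x_i))$ with $\langle v_J(t_i),h_i\rangle\ge\eta$. By the Huygens principle, $\langle\cos((t_i-t_k)\Lambda)h_i,h_k\rangle=0$ for $i\ne k$. So the vectors $e^{-it_i\Lambda}h_i$ are orthonormal for the real scalar product of $L^2(\R^3;\mathbb C)$. By Bessel's inequality there are only $O(\eta^{-2})$ such points.

\emph{Step 3: selection of the rays.} Let $A$ be a maximal set of pairwise unrelated heavy points. Let $X_J$ be the set of times within $\delta^{1/2}$ of the time of a point of $A$. For $z_1\in A$, let $A(z_1)$ be a maximal pairwise unrelated subset of the heavy points which are related to $z_1$ and have time outside $X_J$. For $z_2\in A(z_1)$ choose $\omega\in S^2$ with $|x_2-x_1-(t_2-t_1)\omega|\le2\delta$, and put the ray $x_1+(t-t_1)\omega$ in $\Gamma$. Let $X=\bigcup_JX_J$. Then $\#\Gamma\lesssim\eta^{-6}$ and $|X|\lesssim\eta^{-4}\delta^{1/2}$, as required.

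A heavy point $z=(t,x)$ with $t\notin X$ is related to some $z_1\in A$ and to some $z_2\in A(z_1)$. Translate $z_1$ to the origin. The form $|x|^2-t^2$ is $O(\delta)$ at $z$, at $z_2$ and at $z-z_2$. Hence $x\cdot x_2-tt_2=O(\delta)$, that is, $t_2(x\cdot\omega-t)=O(\delta)$. Since $|t_2|\ge\delta^{1/2}$,
\[
|x-t\omega|^2=(|x|^2-t^2)-2t(x\cdot\omega-t)\lesssim\delta^{1/2}.
\]
\end{proof}

We can now reverse the inequality of Lemma \ref{RY}.

\begin{proposition}\label{YR}
If $u\in C^\infty(Q_3)$ and $\Box u\ge0$, then $\|u\|_{Y(Q_1)}\lesssim\|u\|_{R(Q_3)}$. If $u\in L^2(Q_4)$ and $\Box u\ge0$ in the sense of distributions, then $\|u\|_{Y(Q_1)}\lesssim\|u\|_{R(Q_4)}$.
\end{proposition}
\begin{proof}
The family of the $\Phi_\nu$ is invariant under translations, so the second assertion follows from the first by regularization. Let $u$ be smooth, $M=\|u\|_{R(Q_3)}<\infty$ and $d\mu=u^2\one_{Q_2}dz$. Since $\Phi_\nu\geq1$, Lemma \ref{heavy} gives
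\begin{equation}\label{LiL2}
\|u(t)\|_{L^2(B_2)}\lesssim M\qquad\text{for }|t|<2 .
\end{equation}

\emph{Step 1: a testing inequality.} We claim that if $Q_{3r}(z_0)\subset Q_2$, then
\begin{equation}\label{test}
\I(\one_{Q_r(z_0)}\mu)\lesssim M^2\mu(Q_{3r}(z_0)).
\end{equation}
Write $\mu(Q_{3r}(z_0))=rm^2$. We may assume $m>0$, and $m\lesssim M$ by \eqref{LiL2}. We apply Lemma \ref{heavy} to $r^{3/2}m^{-1}u(z_0+r\,\cdot)$ with $\delta=\delta_j$, and denote by $X_j,\Gamma_j$ the resulting sets in the original coordinates. In this step all time integrals are over $|t-t_0|<r$.

For a cube $q\subset\R^3$ put $b_t(q)=\int_{q\cap B_r(x_0)}u(t)^2$. Let $e_n=\int\sum_qb_t(q)^2dt$, where $q$ runs over the dyadic cubes of side $2^{-n}r/2$. The sequence $e_n$ is nonincreasing, and $\sum_qb_t(q)\lesssim m^2$. By \eqref{dyad} and the Cauchy--Schwarz inequality in time,
\[
\I(\one_{Q_r(z_0)}\mu)\lesssim rm^4+\sum_{n\ge1}e_n\le rm^4+\sum_{j\ge0}2^je_{2^j}.
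\]
The cubes in $e_{2^j}$ have side $r\delta_j/2$. Say that a pair $(t,q)$ is \emph{$j$-heavy} if $q$ is such a cube, $t\notin X_j$ and $b_t(q)>m^2\delta_j^{1/50}$. The other pairs contribute $O(rm^4\delta_j^{1/50})$ to $e_{2^j}$. Thus
\begin{equation}\label{Sig}
\I(\one_{Q_r(z_0)}\mu)\lesssim rm^4+\Sigma,\qquad\Sigma=\sum_j2^j\int\sum_{q:\ (t,q)\ j\text{-heavy}}b_t(q)^2\,dt .
\end{equation}
Since $u$ is smooth, only finitely many $j$ occur in $\Sigma$.

By Lemma \ref{heavy} there is an absolute $C_1$ such that, with $\rho_j=C_1r\delta_j^{1/4}$, every $j$-heavy pair satisfies $q\cap B_r(x_0)\subset B_{\rho_j}(\gamma(t))$ for some $\gamma\in\Gamma_j$. Assign the pair to the first such ray. Let $a_{j,\gamma}(t)$ be the maximum of $2^jb_t(q)$ over the pairs $(t,q)$ assigned to $\gamma$, and $0$ if there is none. Define the weight
\[
\phi=\sum_j\phi_j,\qquad\phi_j(t,x)=\max_{\gamma\in\Gamma_j}a_{j,\gamma}(t)\one_{\{|x-\gamma(t)|<\rho_j\}},
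\]
and let $\sigma_j$ be the measure which gives the mass $\int a_{j,\gamma}^2dt$ to each $\gamma\in\Gamma_j$. Then
\[
\Sigma\le\int_{Q_r(z_0)}\phi u^2,\qquad\sum_j2^{-j}|\sigma_j|\le\Sigma,\qquad a_{j,\gamma}\lesssim2^jm^2 .
\]
Let $(s,y)\in\Q$. We apply Lemma \ref{cone}(i) to the rays with $|\gamma(s)-y|\ge\delta_j^{1/20}$, and find
\[
\N\phi_j(s,y)^2\le\sigma_j\big(\{\gamma:|y-\gamma(s)|<\delta_j^{1/20}\}\big)+C\,\delta_j^{-3/50}\cdot4^jm^4\cdot r\delta_j^{1/4}\delta_j^{-1/10}.
\]
The last term equals $Crm^44^j\delta_j^{9/100}$. By Remark \ref{enl}, $\N\phi\lesssim(\Sigma^{1/2}+r^{1/2}m^2)\Phi_\nu$ for an admissible $\nu$. Proposition \ref{prop}{\bf b} with $l=2$ now gives
\[
\Sigma\le r^{1/2}m\,\|\phi u\|_{L^2(Q_2)}\lesssim r^{1/2}m\,(\Sigma^{1/2}+r^{1/2}m^2)M .
\]
Hence $\Sigma\lesssim rm^2M^2$, and \eqref{test} follows from \eqref{Sig}.

\emph{Step 2: from testing to the norm.} This is a variant of the theorem of Kerman and Sawyer \cite{KS}, with enlarged cubes as in \cite{NTV}. Let $\mathcal P$ be the set of dyadic cubes of side at most $2^{-7}$ which meet $Q_1$. For $P\in\mathcal P$ put $P^*=12P\subset Q_2$ and $c_P=\mu(P^*)^2/\ell(P)$. For $P_0\in\mathcal P$ we have
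\begin{equation}\label{carl}
\sum_{P\in\mathcal P,\ P\subset P_0}c_P\lesssim M^2\mu(P_0^*).
\end{equation}
Indeed, if $\ell(P)\le\ell(P_0)/16$, then $P^*\subset2P_0$. These cubes are handled by \eqref{dyad} and by \eqref{test} for the cylinder concentric with $P_0$ with $r=2\ell(P_0)$. The remaining cubes are bounded in number, and $c_P\lesssim M^2\mu(P^*)$ by \eqref{LiL2}.

For $h\ge0$ let $h_P=\mu(P^*)^{-1}\int_Ph\,d\mu$, with $0/0=0$. Then $h_P\le\|h\|_{L^\infty(\mu)}$. The maximal cubes $P_i\in\mathcal P$ with $h_{P_i}>\lambda$ are disjoint, so \eqref{carl} gives
\[
\sum_{h_P>\lambda}c_P\lesssim M^2\sum_i\mu(P_i^*)\le\frac{M^2}\lambda\int h\,d\mu .
\]
By the Marcinkiewicz interpolation theorem,
\[
\sum_{P\in\mathcal P}\frac1{\ell(P)}\Big(\int_Ph\,d\mu\Big)^2=\sum_{P\in\mathcal P}c_Ph_P^2\lesssim M^2\int h^2d\mu .
\]
If $h$ vanishes outside $Q_1$, the cubes of side greater than $2^{-7}$ contribute at most $C\mu(Q_1)\int h^2d\mu$ to \eqref{dyad}. Therefore $\I(h\mu)\lesssim M^2\int h^2d\mu$. The choice $h=k\one_{Q_1\cap\{u\ne0\}}/|u|$ ends the proof.
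\end{proof}

The last result of this section is a lower bound for the retarded potential.

\begin{proposition}\label{low}
Let $F\in L^1(Q_4)$, $F\ge0$. For every admissible $\nu$,
\[
\int\Psi_\nu^2F\,dz\lesssim\|\G_+[F]\|_{R(\Q)} .
\]
\end{proposition}
\begin{proof}
Put $w=\G_+[F]$. For $5<t<6$ we have $\int w(t,x)\,dx\ge\int F$, so $\int F\lesssim\|w\|_{L^2(\Q)}$.

\emph{Step 1: discretization.} Let $\psi'_j=\psi_j\one_{\{\psi_j>\delta_j^{1/32}\}}$ for $j\ge3$, and $\psi_j'=0$ for $j<3$. The function $\sum_j\psi_j'$ is lower semicontinuous and takes finitely many values. Among the rays through $z$, let $\gamma_z$ be the first one, in a fixed dense sequence of directions, at which it is maximal. The map $z\mapsto\gamma_z$ is Borel, and $\Psi_\nu(z)\le C+\sum_j\psi_j'(\gamma_z)$.

For $j\ge3$ split the set of rays into Borel cells of diameter at most $\delta_j$, in such a way that a ball of radius $\delta_j$ meets a bounded number of cells. For such a cell $c$ put
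\[
\alpha_c=\sup_c\psi_j',\qquad\beta_c=\sup_c\sum_{i\le j}\psi_i,\qquad F_c=F\one_{\{z:\gamma_z\in c\}},\qquad m_c=\int F_c .
\]
Let $\mathcal C_j$ be the set of cells with $\alpha_cm_c>0$. Then $\sum_{c\in\mathcal C_j}\alpha_c^2\lesssim|\nu_j|$, and consequently $\#\mathcal C_j\lesssim2^j\delta_j^{-1/16}$. From $(\sum_j\psi_j')^2\le2\sum_j\psi_j'\sum_{i\le j}\psi_i$ and the Cauchy--Schwarz inequality we get
\[
\int\Psi_\nu^2F\lesssim\int F+\sum_j\sum_{c\in\mathcal C_j}\alpha_c\beta_cm_c\lesssim\|w\|_{L^2(\Q)}+\Big(\sum_j2^j\sum_{c\in\mathcal C_j}\beta_c^2m_c^2\Big)^{1/2}.
\]
It remains to bound the last double sum by $C\|w\|^2_{R(\Q)}$.

\emph{Step 2: the wave emitted by $F_c$.} For $c\in\mathcal C_j$ choose a ray $\gamma_c\in c$ which meets $Q_4$, and let $\omega$ be its direction. Write $x-\gamma_c(t)=p\,\omega+x^\perp$ with $x^\perp\cdot\omega=0$. For $\theta=2^{-n}$ with $2^{j-3}\le n\le2^{j-2}$, so that $\delta_j^{1/4}\le\theta\le\delta_j^{1/8}\le\frac12$, set
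\[
P_{c,\theta}=\{(t,x):\ 5<t<6,\ \ \theta<|x^\perp|\le2\theta,\ \ |p|\le4\theta^2\}\subset\Q .
\]
For fixed $c$ these sets are disjoint. They have measure $\lesssim\theta^4$, and $|x-\gamma_c(t)|\le4\delta_j^{1/8}$ on them.

For $a=(s,y)$ let $\pi_a$ be the image of the measure $\frac{t-s}{4\pi}\one_{t>s}\,dt\,d\omega'$ under $(t,\omega')\mapsto(t,y+(t-s)\omega')$. Then $\int_A\G_+[F_c]=\int\pi_a(A)F_c(a)\,da$. If $F_c(a)>0$, then $|y-\gamma_c(s)|\le\delta_j\le\theta^4$. For $5<t<6$ we have $1<t-s<10$. The point $(t,y+(t-s)\omega')$ then belongs to $P_{c,\theta}$ whenever $\omega'\cdot\omega>0$ and $\frac54\theta<(t-s)|\omega'^\perp|<\frac74\theta$. Hence
\begin{equation}\label{pia}
\pi_a(P_{c,\theta})\ge c_1\theta^2\ge c_1\delta_j^{1/2}
\end{equation}
with $c_1>0$ absolute.

Let $U_k$ be the union of the sets $P_{c,\theta}$ with $c\in\mathcal C_k$. A sphere meets a ball of radius $\rho$ in a set of area $\lesssim\rho^2$. Thus, for $a\in Q_4$,
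\[
\pi_a(U_k)\lesssim2^k\delta_k^{-1/16}\delta_k^{1/4}\lesssim\delta_k^{1/8}.
\]
We may therefore fix an absolute integer $k_0$ such that $\pi_a\big(\bigcup_{k\ge j+k_0}U_k\big)\le\frac12c_1\delta_j^{1/2}$ for all $j$. Put $V_j=U_j\setminus\bigcup_{k\ge j+k_0}U_k$. By \eqref{pia}, $\int_{P_{c,\theta}\cap V_j}\G_+[F_c]\ge\frac12c_1\theta^2m_c$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{one}
\int_{P_{c,\theta}\cap V_j}\G_+[F_c]^2\gtrsim m_c^2 .
\end{equation}

\emph{Step 3: summation.} Let $\tilde\Phi$ be the function $\Phi_\nu$ with the radii $\delta_i$ replaced by $7\delta_i^{1/8}$. On $P_{c,\theta}$ we have $\tilde\Phi\ge\beta_c$. For fixed $j$ we have $F\geq\sum_{c\in\mathcal C_j}F_c$, so $w^2\ge\sum_{c\in\mathcal C_j}\G_+[F_c]^2$. We sum \eqref{one} over the values of $\theta$, of which there are at least $2^{j-3}$, and then over $c$:
\[
2^j\sum_{c\in\mathcal C_j}\beta_c^2m_c^2\lesssim\int_{V_j}\tilde\Phi^2w^2 .
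\]
No point lies in more than $k_0$ of the sets $V_j$. Summing in $j$ and using Remark \ref{enl}, we obtain the required bound.
\end{proof}

\section{Proof of the main results}
We begin with the estimate of the nonlinear term.

\begin{proposition}\label{bil}
There is an absolute constant $C_0$ such that, for every cylinder $Q=Q_r(z_0)$,
\[
\big\|\G_\pm[|hk|\one_Q]\big\|_{Y(Q)}\le C_0\,r^{1/2}\|h\|_{Y(Q)}\|k\|_{Y(Q)} .
\]
\end{proposition}
\begin{proof}
By \eqref{scal} and time reversal we may take $Q=Q_1$ and the sign $+$. Since $2|hk|\le\lambda h^2+\lambda^{-1}k^2$ for all $\lambda>0$, we may also take $k=h$, extended by $0$ outside $Q_1$. Put $w=\G_+[h^2]$. Lemmas \ref{huy}(ii), \ref{cone}(ii) and \ref{RY} give
\[
\|\Phi_\nu w\|^2_{L^2(\Q)}\lesssim\I(h^2\Phi_{\nu'})\le\|h\|_{Y(Q_1)}^2\|\Phi_{\nu'}h\|^2_{L^2}\lesssim\|h\|^4_{Y(Q_1)} .
\]
As $\Box w\ge0$, Proposition \ref{YR} yields $\|w\|_{Y(Q_1)}\lesssim\|w\|_{R(Q_4)}\lesssim\|h\|^2_{Y(Q_1)}$.
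\end{proof}

The values of $\G[F]$ in a double cone $D=D_r(x_0)$ depend only on the values of $F$ in $D$. Hence
\begin{equation}\label{bilD}
\|\G[hk]\|_{Y(D)}\le2C_0\,r^{1/2}\|h\|_{Y(D)}\|k\|_{Y(D)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose first that $u\in C^\infty(Q_5)$ and $F=\Box u\ge u^2$. Let $w=\G_+[\chi F]$ correspond to $l=4$, so that $w\ge\G_+[u^2\one_{Q_4}]$. We apply in turn Propositions \ref{YR}, \ref{prop}{\bf c}, \ref{low}, \ref{prop}{\bf a} and Lemma \ref{RY}:
\begin{equation}\label{chain}
\|u\|^2_{Y(Q_1)}\lesssim\|u\|^2_{R(Q_3)}\lesssim\|u\|^2_{S(Q_4)}\lesssim\|w\|_{R(\Q)}\lesssim\|u\|_{R(Q_5)}\lesssim\|u\|_{Y(Q_5)} .
\end{equation}
Now let $u$ be smooth and bounded in a bounded open set $O$, with $\Box u\ge u^2$. Put
\[
n(z,r)=r^{1/2}\|u\|_{Y(Q_r(z))},\qquad\Theta=\sup\{n(z,r):\ Q_{10r}(z)\subset O\}<\infty .
\]
The inequality $\Box u\ge u^2$ is invariant under $u\mapsto r^2u(z+r\,\cdot)$. By \eqref{scal} and \eqref{chain}, $n(z,r)^2\lesssim n(z,5r)$ when $Q_{10r}(z)\subset O$. The cylinder $Q_{5r}(z)$ is covered by a bounded number of cylinders $Q_{r/2}(z')$ with $z'\in Q_{5r}(z)$, and these satisfy $Q_{5r}(z')\subset O$. So $n(z,5r)\lesssim\Theta$. Therefore $\Theta^2\lesssim\Theta$, that is, $\Theta\lesssim1$.

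In the general case, the regularizations of $u$ by a nonnegative mollifier satisfy $\Box u_\varepsilon\ge(u^2)_\varepsilon\ge u_\varepsilon^2$, by Jensen's inequality. We apply the above in $O=Q_{10r'}(z_0)$ with $r'<r$. Then we let $\varepsilon\to0$ and $r'\to r$. This proves \eqref{univ}.

Let $u,v$ be two solutions in $D_R(x_0)$, let $R'<R$ and $D'=D_{R'}(x_0)\cap\{t>0\}$. By \eqref{univ} and a finite covering, $M=\||u|+|v|\|_{Y(D')}<\infty$. Fix $r>0$ with $C_0r^{1/2}M<1$, and put $h=|u-v|\one_{D'}$. Suppose that $h=0$ for $t<t_1$, which is true for $t_1=0$. In each half cone $H=\{t>t_1,\ t-t_1+|x-x_1|<r\}$, equation \eqref{int} gives
\[
h\le\G_+\big[h\,(|u|+|v|)\one_H\big].
\]
Proposition \ref{bil} yields $\|h\|_{Y(H)}\le C_0r^{1/2}M\|h\|_{Y(H)}$, so $h=0$ in $H$. Thus $h=0$ for $t<t_1+r$, and by induction $u=v$ in $D'$. Negative times are treated in the same way.

Finally let $u,v$ be solutions in $D_R^+(x_0)$, and assume {\bf 1} at every $x\in B_R(x_0)$. By Theorem \ref{T1}, whose proof below uses only \eqref{univ}, there is a solution in some $D_\rho(x)$. Its restriction to $t<0$ extends both $u$ and $v$ to solutions in a neighbourhood of $(0,x)$. Hence \eqref{univ} applies near every point of $\overline{D'}$. So $M<\infty$ again, and the same argument gives $u=v$.
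\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume $x_0=0$. By \eqref{cap}, assertion {\bf 1} means that $u_0\in Y(D_r)$ for some $r>0$. It implies {\bf 2} by Lemma \ref{RY}.

Assume {\bf 2}, and take $r\le1$ with $Q_{4r}\subset O$. The dilation of ratio $r$ maps rays to rays and tubes to thinner tubes. Thus $\Phi_\nu(z/r)\le\Phi_{\nu'}(z)$ with $\nu'$ admissible, and $\|u_0(r\,\cdot)\|_{R(Q_4)}<\infty$. Since $\Box u_0=0$, Proposition \ref{YR} gives $u_0\in Y(Q_r)$, which is {\bf 1}.

Let $\varrho$ be the right-hand side of \eqref{life}, with $\sup\emptyset=0$. The norm $\|u_0\|_{Y(D_r)}$ is nondecreasing in $r$, so {\bf 1} is equivalent to $\varrho>0$. It is therefore enough to prove $R^*\asymp\varrho$.

If $r^{1/2}\|u_0\|_{Y(D_r)}\le(16C_0)^{-1}$, then by \eqref{bilD} the map $u\mapsto u_0+\G[u^2]$ is a contraction of the closed ball of radius $2\|u_0\|_{Y(D_r)}$ of $Y(D_r)$. Its fixed point is a solution. This applies to every $r<\varrho\min\{1,(16C_0)^{-2}\}$, so $R^*\gtrsim\varrho$.

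Conversely, let $u$ be a solution in $D_R$ and $r=R/20$. Since $Q_{10r}\subset D_R$, estimate \eqref{univ} gives $\|u\|_{Y(D_r)}\lesssim r^{-1/2}$. By \eqref{int} and \eqref{bilD},
\[
\|u_0\|_{Y(D_r)}\le\|u\|_{Y(D_r)}+2C_0r^{1/2}\|u\|^2_{Y(D_r)}\lesssim r^{-1/2}.
\]
Hence $\varrho\gtrsim R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $M=\|(f,g)\|_{\mathcal H^{1/2}}$. By translation invariance, Proposition \ref{YR} and \eqref{life}, the first assertion follows from $\|u_0\|_{R(Q_4)}\lesssim M$.

Write $u_0=\sum_{k\ge0}u^k$, where $u^k$ has frequencies $\delta_{k-1}^{-1}<|\xi|\le\delta_k^{-1}$, and $|\xi|\le2$ for $k=0$. The numbers $m_k=\sup_{|t|\le4}\|u^k(t)\|_{L^2}$ satisfy $\sum2^km_k^2\lesssim M^2$. Let $\varphi_j$ be the $j$-th term of the sum in $\Phi_\nu$, and $\eta_j^2=2^{-j}|\nu_j|$. Then $\varphi_j\le2^{j/2}\eta_j$ and $\|\varphi_j(t)\|_{L^2}\lesssim2^{j/2}\delta_j^{3/2}$. We use the first bound for $j\le k$. For $j>k$ we use the second, with Bernstein's inequality $\|u^k(t)\|_{L^\infty}\lesssim\delta_k^{-3/2}m_k\le\delta_j^{-3/4}m_k$. This gives
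\[
\|\Phi_\nu u_0\|_{L^2(Q_4)}\lesssim\sum_km_k\Big(1+\sum_{j\le k}2^{j/2}\eta_j+\sum_{j>k}2^{j/2}\delta_j^{3/4}\Big)\lesssim M,
\]
by the Cauchy--Schwarz and Young inequalities for series.

Now let $0\le\alpha<\frac12$ and $0<r\le1$. For large $\lambda$ consider Knapp's example
\[
v_\lambda(t,x)=\frac1\lambda\int_{\lambda<\xi_1<2\lambda,\ |\xi'|<\sqrt\lambda}\cos(x\cdot\xi-t|\xi|)\,d\xi .
\]
It is a free wave whose data have norm $\lesssim(\log\lambda)^\alpha$ in $\mathcal H^\alpha$. On the set
\[
P=\Big\{|t|<\frac r4,\ \ |x_1-t|<\frac1{8\lambda},\ \ |x'|<\frac1{8\sqrt\lambda}\Big\}\subset D_r
\]
the phase is at most $1$ in absolute value, so $v_\lambda\gtrsim\lambda$. The function $k=\lambda\one_P$ has $\|k\|_{L^2}\lesssim1$. Therefore, for large $\lambda$,
\[
\|v_\lambda\|^2_{Y(D_r)}\gtrsim\iint_{|t|,|t'|<r/4}\frac{dt\,dt'}{|t-t'|+\lambda^{-1/2}}\gtrsim r\log\lambda .
\]
So for each $x_0$ the lower semicontinuous seminorm $(f,g)\mapsto\|u_0\|_{Y(D_r(x_0))}$ is unbounded on the unit ball of $\mathcal H^\alpha$. Its sublevel sets are closed, convex and symmetric, and thus have empty interior. Hence it is finite only on a meagre set. We take the union of these sets over rational $r$ and $x_0$. For data outside this union, assertion {\bf 1} of Theorem \ref{T1} fails at every point.
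\end{proof}

\section{Extension to the forward problem with measure data}
We now consider the problem
\begin{equation}\label{Pm}
\Box u=u^2,\qquad u(0,\cdot)=0,\quad\partial_tu(0,\cdot)=\mu,
\end{equation}
where $\mu$ is a nonnegative Radon measure in $\R^3$. Let $T^*(x_0)$ be the supremum of the $R$ for which it has a solution in $D_R^+(x_0)$, and put
\[
\mathcal E_r(x_0)=\iint_{B_r(x_0)\times B_r(x_0)}\frac{d\mu(y)\,d\mu(y')}{|y-y'|}.
\]

\begin{theorem}\label{T4}
For $x_0\in\R^3$ the three assertions below are equivalent.
\begin{description}
\item[1.] $\mathcal E_r(x_0)<\infty$ for some $r>0$.
\item[2.] Problem \eqref{Pm} has a solution in $D_R^+(x_0)$ for some $R>0$.
\item[3.] Problem \eqref{Pm} has a solution in $D_R(x_0)$ for some $R>0$.
\end{description}
Furthermore,
\[
T^*(x_0)\asymp R^*(x_0)\asymp\sup\{r>0:\ r\,\mathcal E_r(x_0)\le1\}.
\]
\end{theorem}
\begin{proof}
Take $x_0=0$ and call the last supremum $\varrho$. Since $R^*\le T^*$, it is enough to prove $T^*\lesssim\varrho\lesssim R^*$. If $\mu$ has a density $g\in C_c^\infty$, Kirchhoff's formula and the coarea formula give, for $t>0$ and Borel $\varphi\ge0$,
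\begin{equation}\label{circ}
\int\varphi(x)u_0(t,x)^2dx=\frac1{8\pi}\iint_{|y-y'|<2t}\frac{g(y)g(y')}{|y-y'|}\,\langle\varphi\rangle_{t,y,y'}\,dy\,dy' .
\end{equation}
Here $\langle\varphi\rangle_{t,y,y'}$ is the mean of $\varphi$ over the circle $\{|x-y|=|x-y'|=t\}$. This circle has radius at least $\tau=t-|y-y'|/2$.

The proportion of the circle which lies in a ball of radius $\delta$ is at most $C\min\{1,\delta/\tau\}$. The integral of this bound over $0<\tau<4$ is $\lesssim\delta^{1/2}$. By Minkowski's inequality,
\[
\Big(\int_{|y-y'|/2}^4\langle\Phi_\nu(t,\cdot)^2\rangle_{t,y,y'}\,dt\Big)^{1/2}\lesssim1+\sum_j(|\nu_j|\delta_j^{1/2})^{1/2}\lesssim1\qquad\text{if }|y-y'|<8 .
\]
Let $v$ be the free wave with velocity $\one_{B_1}\mu$, extended by $0$ for $t<0$. Regularization does not increase the Newtonian energy, so \eqref{circ} gives $\|v\|^2_{R(Q_4)}\lesssim\mathcal E_1$. Since $\Box v\ge0$, Proposition \ref{YR} applies to $v$. The function $u_0$ is odd in $t$ and equals $v$ in $D_1^+$. After scaling we obtain $\|u_0\|^2_{Y(D_r)}\lesssim\mathcal E_r$ for all $r$, and \eqref{life} gives $R^*\gtrsim\varrho$.

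Let $u$ be a solution in $D_R^+$, extended by $0$ for $t<0$. Because $\mu\ge0$, the extension satisfies $\Box u\ge u^2$ in $D_R$, and $0\le u_0\le u$ for $t>0$. With $r=R/80$, estimates \eqref{univ} and \eqref{scal} give
\[
\int_{Q_{4r}\cap\{t>0\}}u_0^2\,dz\lesssim1 .
\]
For $\frac32r<t<2r$, the free wave with velocity $\one_{B_r}\mu$ is supported in $B_{4r}$ and is bounded by $u_0$. We apply \eqref{circ} with $\varphi=1$ to the regularizations of $\one_{B_r}\mu$ and use the lower semicontinuity of the energy. This yields $r\mathcal E_r\lesssim1$, so $\varrho\gtrsim R$.
\end{proof}

\begin{remark}
If $\mu=\varepsilon\mu_0$, where $\mu_0\ne0$ has compact support and finite energy, Theorem \ref{T4} gives $T^*(0)$ of order $\varepsilon^{-2}$ as $\varepsilon\to0$. This is the order found in \cite{Jo,Li90} for smooth data. For $d\mu=\varepsilon(1+|x|)^{-\kappa}dx$ the order is $\varepsilon^{-1/(3-\kappa)}$ if $0\le\kappa<\frac52$, and $\varepsilon^{-2}/\log(1/\varepsilon)$ if $\kappa=\frac52$. Blow-up for such slowly decaying data goes back to \cite{As}. If $\mu$ is a positive multiple of the length measure on a segment, there is no solution near any point of the segment, however small the multiple.
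\end{remark}

\begin{thebibliography}{99}
\bibitem{AH} D. R. Adams, L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.
\bibitem{AP} D. R. Adams, M. Pierre, Capacitary strong type estimates in semilinear problems, \emph{Ann. Inst. Fourier} 41 (1991), 117--135.
\bibitem{As} F. Asakura, Existence of a global solution to a semi-linear wave equation with slowly decreasing initial data in three space dimensions, \emph{Comm. Partial Differential Equations} 11 (1986), 1459--1487.
\bibitem{BP} P. Baras, M. Pierre, Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 2 (1985), 185--212.
\bibitem{DP} G. Y. Diebou, N. C. Phuc, Optimal global well-posedness for semilinear heat equations, arXiv:2610.27365.
\bibitem{Jo} F. John, Blow-up of solutions of nonlinear wave equations in three space dimensions, \emph{Manuscripta Math.} 28 (1979), 235--268.
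\bibitem{KV} N. J. Kalton, I. E. Verbitsky, Nonlinear equations and weighted norm inequalities, \emph{Trans. Amer. Math. Soc.} 351 (1999), 3441--3497.
\bibitem{Ka} L. Kapitanski, Weak and yet weaker solutions of semilinear wave equations, \emph{Comm. Partial Differential Equations} 19 (1994), 1629--1676.
\bibitem{KSS} M. Keel, H. Smith, C. D. Sogge, Almost global existence for some semilinear wave equations, \emph{J. Anal. Math.} 87 (2002), 265--279.
\bibitem{KT} M. Keel, T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998), 955--980.
\bibitem{KS} R. Kerman, E. Sawyer, The trace inequality and eigenvalue estimates for Schr\"odinger operators, \emph{Ann. Inst. Fourier} 36 (1986), 207--228.
\bibitem{KoT} H. Koch, D. Tataru, Dispersive estimates for principally normal pseudodifferential operators, \emph{Comm. Pure Appl. Math.} 58 (2005), 217--284.
\bibitem{Li90} H. Lindblad, Blow-up for solutions of $\Box u=|u|^p$ with small initial data, \emph{Comm. Partial Differential Equations} 15 (1990), 757--821.
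\bibitem{Li93} H. Lindblad, A sharp counterexample to the local existence of low-regularity solutions to nonlinear wave equations, \emph{Duke Math. J.} 72 (1993), 503--539.
\bibitem{LS} H. Lindblad, C. D. Sogge, On existence and scattering with minimal regularity for semilinear wave equations, \emph{J. Funct. Anal.} 130 (1995), 357--426.
\bibitem{MV} V. G. Maz'ya, I. E. Verbitsky, Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers, \emph{Ark. Mat.} 33 (1995), 81--115.
\bibitem{NTV} F. Nazarov, S. Treil, A. Volberg, Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces, \emph{Int. Math. Res. Not.} (1998), 463--487.
\bibitem{St} E. M. Stein, Some problems in harmonic analysis, \emph{Proc. Sympos. Pure Math.} 35, Part 1 (1979), 3--20.
\bibitem{Ta} T. Tao, Low regularity semi-linear wave equations, \emph{Comm. Partial Differential Equations} 24 (1999), 599--629.
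\end{thebibliography}
\end{document}
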